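\documentclass[12pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcp}{\mathrm{MacP}}
\newcommand{\omcp}{\widetilde{\mathrm{MacP}}}
\newcommand{\g}{\mathrm{G}}
\newcommand{\og}{\widetilde{\mathrm{G}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\orth}{orth}
\DeclareMathOperator{\row}{row}

\begin{document}

\begin{center}
{\Large A short proof that MacPhersonians and Grassmannians\\[3pt]
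are homotopy equivalent in rank 3}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short combinatorial proof of Dobbins's theorem that the rank 3
MacPhersonians, oriented or not, have the homotopy types of the corresponding
real Grassmannians.
\end{abstract}

\section{Introduction}

\subsection{Motivation and History}

Recording the signs of the Pl\"ucker coordinates of a $k$-dimensional subspace
of $\R^n$ turns a point of the Grassmannian into an oriented matroid. The
oriented matroids of rank $k$ on $n$ elements form a finite poset, the
MacPhersonian, and the MacPhersonian conjecture, recorded by Nicolai Mn\"ev and
G\"unter Ziegler \cite{MZ}, predicts that this poset has the homotopy type of
the Grassmannian. The question matters because the MacPhersonian classifies
matroid bundles \cite{Anderson}, the discrete counterparts of vector bundles
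behind the Gelfand--MacPherson formula for Pontrjagin classes \cite{GM}.

Eric Babson settled rank 2 \cite{Babson}, and Olakunle Abawonse later obtained a
homeomorphism in that rank \cite{Abawonse}. From rank 3 on, the two spaces cannot
be compared one oriented matroid at a time, since realization spaces may be empty
or have arbitrarily complicated topology \cite{Mnev}. Daniel Biss proposed to
compare them one Schubert cell at a time \cite{Biss}. His argument failed in the
analysis of how the cells are attached \cite{MnevNote,BissErratum}.

Michael Dobbins proved the conjecture in rank 3 \cite{Dobbins}, and his is the
only earlier proof known to us. It passes through a space of weighted
pseudocircle arrangements, which he had previously shown to be homotopy
equivalent to the Grassmannian \cite{DobbinsPs}. He covers that space by open
sets whose nerve is the order complex of the MacPhersonian, and contracts their
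intersections by deformations assembled from conformal maps, foliations, and
subdivisions of the sphere.

The proof given here works directly with finite posets of sign arrays, and takes
no result from \cite{Dobbins} or \cite{DobbinsPs}. Apart from elementary homotopy
theory, it relies on McCord's theorem (Theorem~\ref{thmMcCord}) and on the
textbook facts about oriented matroids listed in Subsection~\ref{subOM}.

\subsection{Acknowledgments}

Several ideas below are borrowed. Induction over Schubert cells is Biss's plan
\cite{Biss}, although we carry it out with open sets and use none of his claims.
Lemma~\ref{lemFiber} is due to Babson \cite{Babson}. Bernd Sturmfels and G\"unter
Ziegler showed that the extension space of a rank 3 oriented matroid is a
homotopy sphere \cite{SZ}. Our Lemma~\ref{lemExtension} is a relative of that
theorem, and studying an extension through the place where it meets one fixed
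element is in the spirit of their work. The matrices of Section~\ref{secDelete}
are close to hyperline sequences \cite{BMS}. Ladders are a form of cellular
strings \cite{BKS,Bjorner}, and Corollary~\ref{corLevi} is a version of Levi's
enlargement lemma \cite{Levi}. The map $\mu$ is studied as a continuous map to a
finite space by Laura Anderson and James Davis \cite{AD}.

\subsection{Main theorem}

We identify the signs $0,+,-$ with the numbers $0,1,-1$. For signs $x$ and $y$,
however, $x\leq y$ always means that $x=0$ or $x=y$, and arrays of signs are
compared entry by entry. A \df{chirotope} of rank 3 on a finite set $E$ is a
nonzero alternating map $\chi:E^3\to\{0,+,-\}$ that satisfies the chirotope
axioms \cite[Section~3.5]{OM}. Chirotopes have rank 3 unless we say otherwise.

The \df{oriented MacPhersonian} $\omcp_{3,n}$ is the poset of chirotopes on
$[n]=\{1,\dots,n\}$. The \df{MacPhersonian} $\mcp_{3,n}$ is the poset of pairs
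$\{\chi,-\chi\}$, where one pair is below another when this holds for some choice
of representatives. We write $\|P\|$ for the geometric realization of the order
complex of a poset $P$. Let $\g_{3,n}$ and $\og_{3,n}$ be the Grassmannians of
unoriented and of oriented 3-dimensional subspaces of $\R^n$. Taking the signs of
the maximal minors of a $3\times n$ matrix whose rows span the subspace defines
maps
\[
\mu:\g_{3,n}\to\mcp_{3,n},\qquad \mu:\og_{3,n}\to\omcp_{3,n}.
\]
For $n=\infty$, all four objects are the usual direct limits, formed by appending
zero coordinates and by extending chirotopes by zero.

\begin{theorem}\label{thmMain}
For $3\leq n\leq\infty$, there are homotopy equivalences
\[
\g_{3,n}\simeq\|\mcp_{3,n}\|
\qquad\text{and}\qquad
\og_{3,n}\simeq\|\omcp_{3,n}\|.
\]
Moreover, both maps $\mu$ are weak homotopy equivalences when the posets are
given the topology whose open sets are the upper sets.
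\end{theorem}

\subsection{Outline}

Fix a basis and prescribe some of the signs in the matrix that is row reduced at
that basis. In the Grassmannian this defines a convex set. In
Section~\ref{secOrthant} we deduce the theorem from the statement that the
corresponding set of chirotopes, which we call an orthant, is contractible too.
In Section~\ref{secDelete} we contract an orthant by deleting one element at a
time, which leads to posets of single element extensions. An extension is encoded
by a skew-symmetric sign matrix. In Section~\ref{secRows} we identify the
homotopy types of these posets by reading off a single row of the matrix. The
reason that one row suffices is given in Section~\ref{secVote}: a weighted
majority vote among all extensions that share a row is again an extension.
Section~\ref{secLadder} constructs the extensions that these arguments call for.

The presentation is top-down, so each lemma is stated where it is first needed
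and proved afterwards. Section~\ref{secTools} collects the topological tools.

\subsection{Oriented matroids and covectors}\label{subOM}

The \df{composition} $X\circ Y$ of two sign arrays agrees with $X$ where $X$ is
nonzero and with $Y$ elsewhere. Let $\chi$ be a chirotope on $E$. Its
\df{bases} are the triples on which it is nonzero; these are the bases of a
matroid. A \df{loop} is an element that lies in no basis, and two nonloops are
\df{parallel} when they are equal or lie in no common basis. The
\df{cocircuits} are the nonzero sign vectors $\chi(k,l,\cdot)$. A cocircuit is
determined up to sign by its zero set, which is the flat spanned by $k$ and $l$.
The set $\cov(\chi)$ of \df{covectors} consists of $0$ and all compositions of
cocircuits. In particular, a loopless chirotope has a covector without zeros.

We use the following standard facts; see \cite[Chapter~3]{OM}, and
\cite[Section~7.7]{OM} for (F5).
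\begin{itemize}
\item[(F1)]
$\cov(\chi)$ is closed under negation and composition. If $X,Y\in\cov(\chi)$ and
$X(k)=-Y(k)\neq0$, then there is a covector $Z$ with $Z(k)=0$ that agrees with
$X$ and $Y$ wherever these two agree. We say that $Z$ arises by
\df{eliminating} $k$.
\item[(F2)]
If the restriction of a chirotope $\chi'$ on $E\sqcup\{j\}$ to $E^3$ is nonzero,
then it is a chirotope, and its covectors are the restrictions to $E$ of the
covectors of $\chi'$. Every chirotope can be extended by a loop.
\item[(F3)]
If $k$ and $l$ are parallel, then there is $\eps\in\{+,-\}$ such that
$\chi(k,\cdot,\cdot)=\eps\chi(l,\cdot,\cdot)$ and $X(k)=\eps X(l)$ for all
covectors $X$.
\item[(F4)]
The contraction by a nonloop $k$ has rank 2 and is therefore realizable. That is,
there are vectors $u_l\in\R^2$ for $l\in E$ with
$\chi(k,l,m)=\sign\det(u_l,u_m)$, where $u_l=0$ exactly when $l$ is a loop or is
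parallel to $k$. The covectors of $\chi$ that vanish at $k$ are the sign vectors
$l\mapsto\sign\det(u_l,w)$ for $w\in\R^2$. We call $(u_l)$ a \df{plane model} at
$k$.
\item[(F5)]
If $\chi_0\leq\chi$, then each covector of $\chi_0$ is below some covector of
$\chi$. Hence a covector of $\chi_0$ without zeros is a covector of $\chi$.
\end{itemize}
We also need the characterization of single element extensions by Michel Las
Vergnas, which in rank 3 reads as follows.

\begin{theorem}[Las Vergnas; see {\cite[Theorem~7.1.8]{OM}}]\label{thmLV}
Let $\chi$ be a loopless chirotope on $E$, and let $\sigma$ assign a sign to each
cocircuit, with $\sigma(-Y)=-\sigma(Y)$. Suppose that for each $k\in E$, the rank
2 chirotope $\chi(k,\cdot,\cdot)$ has an extension to $E\sqcup\{j\}$ whose value
at $(l,j)$ is $\sigma(\chi(k,l,\cdot))$ for all $l$ not parallel to $k$. Then
$\chi$ extends to a chirotope $\chi'$ on $E\sqcup\{j\}$ with
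$\chi'(k,l,j)=\sigma(\chi(k,l,\cdot))$ for all nonparallel $k,l\in E$.
\end{theorem}

\subsection{Basic definitions and notation}

A poset $P$ carries the topology whose open sets are the upper sets. The maps
$\mu$ are continuous for this topology, since a nonzero minor keeps its sign
under small perturbations. We call $P$ \df{contractible} when $\|P\|$ is; in
particular, $P$ is then nonempty. A poset with a least element is contractible.
We write $P_{\geq p}=\{x\in P:x\geq p\}$, and define $P_{\leq p}$ likewise. When
$P$ consists of sign arrays, we allow $p$ to be any sign array of the same shape,
whether or not it belongs to $P$. The function $\sign$ is applied to real arrays
entry by entry.

\section{Tools}\label{secTools}

\begin{theorem}[McCord {\cite[Theorems~2 and~6]{McCord}}]\label{thmMcCord}
${}$
\begin{enumerate}
\item
For each poset $P$ there is a weak homotopy equivalence $\|P\|\to P$, and these
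maps are natural with respect to order preserving maps.
\item
Let $f:T\to T'$ be continuous, and let $\mathcal U$ be an open cover of $T'$ in
which the intersection of any two members is a union of members. If
$f^{-1}(U)\to U$ is a weak homotopy equivalence for each $U\in\mathcal U$, then
so is $f$.
\end{enumerate}
\end{theorem}

For a poset $Q$, the sets $Q_{\geq q}$ form such a cover and are contractible.
So a continuous map $f:T\to Q$ is a weak homotopy equivalence whenever all the
sets $f^{-1}(Q_{\geq q})$ are weakly contractible. When $f$ is an order
preserving map of posets, this is \df{Quillen's fiber lemma} \cite{Quillen}. In
that case we may use the sets $f^{-1}(Q_{\leq q})$ instead, because reversing the
order does not change the order complex.

\begin{lemma}[Babson]\label{lemFiber}
Let $f:P\to Q$ be an order preserving map of finite posets. Suppose that
$f^{-1}(q)$ is contractible for all $q\in Q$, and that $f^{-1}(q)\cap P_{\geq p}$
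is contractible whenever $f(p)\leq q$. Then $f$ induces a homotopy equivalence
$\|P\|\to\|Q\|$.
\end{lemma}

\begin{proof}
By the second hypothesis and Quillen's fiber lemma, the inclusion of $f^{-1}(q)$
into $f^{-1}(Q_{\leq q})$ is a weak homotopy equivalence. By the first
hypothesis, $f^{-1}(Q_{\leq q})$ is therefore contractible. Now apply Quillen's
fiber lemma to $f$.
\end{proof}

\begin{lemma}[Convexity]\label{lemConvex}
Let $C\subseteq\R^N$ be convex and $\sign(C)\subseteq S\subseteq\{0,+,-\}^N$.
Suppose that each element of $S$ is below some element of $\sign(C)$. Then for
every $\tau\in\{0,+,-\}^N$, the poset $S_{\geq\tau}$ is empty or contractible.
\end{lemma}

\begin{proof}
The set $C_\tau=\{c\in C:\sign(c)\geq\tau\}$ is convex, and
$\sign:C_\tau\to S_{\geq\tau}$ is continuous. For $Z\in S_{\geq\tau}$, the
preimage of $S_{\geq Z}$ is $C_Z$, which is convex and nonempty. So this map is a
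weak homotopy equivalence.
\end{proof}

\section{The orthants}\label{secOrthant}

Here we derive Theorem~\ref{thmMain} from a single lemma.

\begin{definition}[Orthants]
Let $B=(b_1,b_2,b_3)$ be a triple of distinct elements of a finite set $E$. For a
chirotope $\chi$ on $E$ with $\chi(B)\neq0$, let $\chi_B$ be the sign array on
$[3]\times(E\setminus B)$ given by
\[
\chi_B(i,j)=\chi(B)\,\chi(B\text{ with $b_i$ replaced by $j$}).
\]
For any sign array $s$ on $[3]\times(E\setminus B)$, the \df{orthant}
$\orth(B,s)$ is the poset of chirotopes $\chi$ on $E$ with $\chi(B)=+$ and
$\chi_B\geq s$.
\end{definition}

If $\chi$ comes from a matrix whose columns $b_1,b_2,b_3$ form the identity
matrix, then $\chi_B$ lists the signs of the remaining entries. A zero in $s$
imposes no condition.

\begin{lemma}[Orthant]\label{lemOrthant}
Every orthant is contractible.
\end{lemma}

We prove Lemma~\ref{lemOrthant} in Section~\ref{secDelete}.

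\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $\mu:G\to P$ be either of the two maps, and assume for now that $n$ is
finite. Call an open set $U\subseteq P$ \df{good} when $\mu^{-1}(U)\to U$ is a
weak homotopy equivalence. The empty set is good. By Theorem~\ref{thmMcCord}, if
a family of good sets contains every nonempty intersection of two of its members,
then its union is good.

Let $U(B,s)\subseteq P$ be the open set defined by $\chi(B)\neq0$ and
$\chi_B\geq s$. These conditions are the same for $\chi$ and $-\chi$. In the
unoriented case, $U(B,s)$ is isomorphic to $\orth(B,s)$, and row reduction at $B$
identifies its preimage with the nonempty convex set
\[
\{A\in\R^{[3]\times([n]\setminus B)}:\sign(A)\geq s\}.
\]
In the oriented case, $U(B,s)$ and its preimage each consist of two disjoint open
copies of these spaces, distinguished by the sign of $\chi(B)$. In both cases
$U(B,s)$ is good by Lemma~\ref{lemOrthant}.

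List the increasing triples in $[n]$ in lexicographic order as $B_1,\dots,B_N$.
Let $W_r$ be the union of $U(B_1,0),\dots,U(B_r,0)$, so that $W_0=\emptyset$ and
$W_N=P$. We show by induction that $W_r$ is good. Write $B_r=B=(b_1,b_2,b_3)$. We
claim that
\begin{equation}\label{eqSchubert}
W_{r-1}\cap U(B,0)=\bigcup_s U(B,s),
\end{equation}
where $s$ ranges over the nonzero sign arrays supported on $\{(i,j):j<b_i\}$.
Indeed, if $\chi_B(i,j)\neq0$ with $j<b_i$, then exchanging $b_i$ for $j$ gives a
basis of $\chi$ that precedes $B$. Conversely, suppose that $B$ and an earlier
triple $B'$ are both bases of $\chi$. The least element $j$ of their symmetric
difference lies in $B'$. By basis exchange, there is $b_i\in B\setminus B'$ with
$\chi_B(i,j)\neq0$, and $j<b_i$ by the choice of $j$. This proves
\eqref{eqSchubert}.

A nonempty intersection $U(B,s)\cap U(B,s')$ equals $U(B,s\circ s')$, so the
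union in \eqref{eqSchubert} is good. Thus $W_{r-1}$, $U(B,0)$, and their
intersection are all good, and hence so is $W_r$. Taking $r=N$ shows that $\mu$
is a weak homotopy equivalence.

For $n=\infty$, both $G$ and $\|P\|$ are increasing unions of the subcomplexes
for finite $n$, so their homotopy groups are the direct limits of the groups for
finite $n$. The same is true of $P$ by the naturality in
Theorem~\ref{thmMcCord}. The maps $\mu$ commute with the inclusions, so $\mu$ is
a weak homotopy equivalence in this case too.

Finally, $G$ is a CW complex, so $\mu$ lifts up to homotopy through the weak
homotopy equivalence $\|P\|\to P$. By Whitehead's theorem, the lift $G\to\|P\|$
is a homotopy equivalence.
\end{proof}

\section{Deleting an element}\label{secDelete}

To prove Lemma~\ref{lemOrthant}, we need to understand the fibers of the map that
deletes an element. We describe them by matrices.

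\begin{definition}[Extensions]
For a loopless chirotope $\chi$ on $E$, let $\Ext(\chi)$ be the poset of
skew-symmetric sign matrices $\psi:E^2\to\{0,+,-\}$ such that every row
$\psi(k,\cdot)$ is a covector of $\chi$.
\end{definition}

By (F1), $\Ext(\chi)$ is closed under negation and composition. It contains $0$
and the matrices $\chi(a,\cdot,\cdot)$ for $a\in E$. Readers who like to picture
$\chi$ as a pseudocircle arrangement may think of row $k$ as the cell in which a
new pseudocircle meets pseudocircle $k$.

\begin{lemma}[Matrices]\label{lemMatrix}
Let $\chi$ be a loopless chirotope on $E$. The map
$\chi'\mapsto\chi'(\cdot,\cdot,j)$ is an isomorphism from the poset of chirotopes
on $E\sqcup\{j\}$ that restrict to $\chi$ onto $\Ext(\chi)$.
\end{lemma}

\begin{lemma}[Extension]\label{lemExtension}
Let $\chi$ be a loopless chirotope on $E$, and let $\tau$ be a skew-symmetric
sign matrix on $E$. Then $\Ext(\chi)_{\geq\tau}$ is contractible in each of the
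following cases.
\begin{enumerate}
\item\label{itemBasis}
$\tau$ vanishes outside $B\times B$ for some basis $B$ of $\chi$.
\item\label{itemWeak}
$\tau\in\Ext(\chi_0)$ for some loopless chirotope $\chi_0\leq\chi$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lemMatrix} at the end of this section and
Lemma~\ref{lemExtension} in Section~\ref{secRows}.

\begin{proof}[Proof of Lemma~\ref{lemOrthant}]
Let $R=\orth(B,s)$. We use induction on the size of the ground set. If the ground
set is $B$, then $R$ is a point. Otherwise, choose an element $j\notin B$, and if
possible choose it so that the column $s(\cdot,j)$ is zero. Let $R'$ be the
orthant on the remaining elements defined by the remaining columns of $s$, and
let $f:R\to R'$ be restriction. Since $R'$ is contractible by induction, it
suffices to show that $f$ is a weak homotopy equivalence.

Suppose that $s(\cdot,j)=0$. For each $\chi\in R'$, the poset
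$f^{-1}(R'_{\geq\chi})$ has a least element, namely the extension of $\chi$ by a
loop. So Quillen's fiber lemma applies.

Suppose instead that no column of $s$ is zero. Then all members of $R$ and $R'$
are loopless, and we check the hypotheses of Lemma~\ref{lemFiber}. Let
$\chi\in R'$. Lemma~\ref{lemMatrix} identifies $f^{-1}(\chi)$ with
$\Ext(\chi)_{\geq\tau}$, where $\tau$ vanishes outside $B\times B$ and
\[
\tau(b_2,b_3)=s(1,j),\qquad \tau(b_3,b_1)=s(2,j),\qquad \tau(b_1,b_2)=s(3,j).
\]
This is contractible by part~\ref{itemBasis} of Lemma~\ref{lemExtension}. Next
let $\chi_0'\in R$ with $\chi_0=f(\chi_0')\leq\chi$. Every chirotope above
$\chi_0'$ belongs to $R$, so $f^{-1}(\chi)\cap R_{\geq\chi_0'}$ is identified
with $\Ext(\chi)_{\geq\tau}$ for
$\tau=\chi_0'(\cdot,\cdot,j)\in\Ext(\chi_0)$. This is contractible by
part~\ref{itemWeak}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemMatrix}]
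Row $k$ of $\chi'(\cdot,\cdot,j)$ is the restriction to $E$ of the covector
$-\chi'(k,j,\cdot)$, so the matrix is in $\Ext(\chi)$ by (F2). Together with
$\chi$, it lists all values of $\chi'$ up to alternation, so the map is an order
embedding.

For surjectivity, let $\psi\in\Ext(\chi)$. Fix $k$ and a plane model $(u_l)$ at
$k$. Row $k$ is a covector that vanishes at $k$, so there is $w_k\in\R^2$ with
\begin{equation}\label{eqRow}
\psi(k,l)=\sign\det(u_l,w_k)\qquad\text{for all }l\in E.
\end{equation}
If $\chi(k,l,\cdot)=\eps\chi(k,l',\cdot)\neq0$, then $u_l$ is a positive multiple
of $\eps u_{l'}$, so $\psi(k,l)=\eps\psi(k,l')$. Two ordered pairs that give the
same cocircuit up to sign are bases of the same rank 2 flat, so we can pass from
one to the other by swapping entries and exchanging one element at a time. Since
$\psi$ is skew-symmetric, it follows that $\sigma(\chi(k,l,\cdot))=\psi(k,l)$ is
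a well-defined function on cocircuits with $\sigma(-Y)=-\sigma(Y)$.

By \eqref{eqRow}, adding the vector $u_j=w_k$ to the plane model at $k$ gives the
rank 2 extension required in Theorem~\ref{thmLV}. So there is a chirotope $\chi'$
extending $\chi$ with $\chi'(k,l,j)=\psi(k,l)$ for nonparallel $k,l$. For
parallel $k,l$, both sides are zero.
\end{proof}

\section{Rows}\label{secRows}

Here we prove Lemma~\ref{lemExtension}. For the rest of the paper, $\chi$ is a
loopless chirotope on $E$, and $\row_a(\psi)=\psi(a,\cdot)$ for $a\in E$.

\begin{lemma}[Row]\label{lemRow}
For every sign matrix $\tau$ on $E$ and every $a\in E$, the map
$\row_a:\Ext(\chi)_{\geq\tau}\to\cov(\chi)$ is a weak homotopy equivalence onto
its image.
\end{lemma}

To find the image, we need a way to construct extensions.

\begin{definition}[Ladders]
A \df{ladder} is a sequence $Z_1,\dots,Z_m$ of covectors of $\chi$ such that for
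each $l\in E$, the sequence $Z_1(l),\dots,Z_m(l)$ consists of one or more minus
signs, then at most one zero, and then one or more plus signs.
\end{definition}

\begin{lemma}[Ladder]\label{lemLadder}
For each ladder $Z_1,\dots,Z_m$, there is $\psi\in\Ext(\chi)$ such that the
following hold for all $i$.
\begin{enumerate}
\item If $Z_i(k)=0$, then $\row_k(\psi)=Z_i$.
\item If $Z_i(k)=-$ and $Z_i(l)=+$, then $\psi(k,l)=+$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lemRow} in Section~\ref{secVote} and Lemma~\ref{lemLadder} in
Section~\ref{secLadder}.

To produce ladders we will first \df{reorient} by some $T\in\{+,-\}^E$. This
multiplies $\chi(k,l,m)$ by $T(k)T(l)T(m)$, the entry $\psi(k,l)$ of a matrix by
$T(k)T(l)$, and the entry $X(l)$ of a covector by $T(l)$. Reorientation preserves
the partial orders, and carries covectors to covectors and extensions to
extensions. It commutes with $\row_k$ up to the factor $T(k)$.

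\begin{corollary}[Enlargement]\label{corLevi}
Let $X,Y$ be covectors with no common zero, and let $X(a)=0$. Then there is
$\psi\in\Ext(\chi)$ with $\row_a(\psi)=X$ and $\row_k(\psi)=\pm Y$ for each zero
$k$ of $Y$. In particular, every covector that vanishes at $a$ is row $a$ of some
member of $\Ext(\chi)$.
\end{corollary}

\begin{proof}
The covector $T=Y\circ(-X)$ has no zeros. After reorienting by $T$, each $l$ has
either $Y(l)=+$, or $Y(l)=0$ and $X(l)=-$. So the sequence $-T,X,Y,T$ becomes a
ladder. Apply Lemma~\ref{lemLadder}, undo the reorientation, and negate $\psi$ if
necessary. For the last statement, take $Y$ without zeros.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemExtension}]
For $a\in E$, let $I_a=\row_a(\Ext(\chi)_{\geq\tau})$. By Lemma~\ref{lemRow}, it
suffices to find one $a$ for which $I_a$ is contractible. We have
\[
I_a\subseteq L_a=\{X\in\cov(\chi):X(a)=0,\ X\geq\row_a(\tau)\}.
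\]
By (F4), the covectors that vanish at $a$ are the sign vectors of a linear
subspace of $\R^E$, so $L_a$ is empty or contractible by Lemma~\ref{lemConvex}.
It is therefore enough to show either that $I_a=L_a\neq\emptyset$, or that $I_a$
contains $0$, which is then its least element.

\medskip\noindent
\textit{Part~\ref{itemBasis}.}
Let $B=\{a,b,c\}$. In a plane model at $a$, the vectors $u_b$ and $u_c$ are
linearly independent, so $L_a\neq\emptyset$. Given $X\in L_a$, choose
$\psi\in\Ext(\chi)$ with $\row_a(\psi)=X$ by Corollary~\ref{corLevi}, and let
\[
\psi'=\bigl(\eta\,\chi(a,\cdot,\cdot)\bigr)\circ\psi\in\Ext(\chi),
\qquad\text{where }\eta=\tau(b,c)\,\chi(a,b,c).
\]
Row $a$ of $\chi(a,\cdot,\cdot)$ is zero, so $\row_a(\psi')=X$. Also
$\psi'(b,c)\geq\tau(b,c)$, so $\psi'\geq\tau$ by skew-symmetry. Thus $I_a=L_a$.

\medskip\noindent
\textit{Part~\ref{itemWeak}.}
Let $\chi_0'$ be the extension of $\chi_0$ by an element $j$ that corresponds to
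$\tau$ under Lemma~\ref{lemMatrix}.

Suppose first that some row $a$ of $\tau$ is zero. Then in $\chi_0'$, the element
$j$ is a loop or is parallel to the nonloop $a$. By (F3), we have
$\tau=\eta\,\chi_0(a,\cdot,\cdot)$ for some $\eta\in\{0,+,-\}$. The matrix
$\eta\,\chi(a,\cdot,\cdot)\in\Ext(\chi)$ is above $\tau$ and its row $a$ is zero,
so $0\in I_a$.

Now suppose that no row of $\tau$ is zero. In a plane model of $\chi_0'$ at $j$,
all the vectors $u_l$ for $l\in E$ are then nonzero. After rotating the plane,
reorienting $\chi$, $\chi_0$, and $\tau$ together, and rescaling each vector, we
may assume that $u_l=(1,-t_l)$ with $t_l\in\R$. Then
\[
\tau(k,l)=\sign(t_k-t_l).
\]
Choose numbers $x_0<\dots<x_m$, one in each component of
$\R\setminus\{t_l:l\in E\}$, and let $T_i(l)=\sign(x_i-t_l)$. Each $T_i$ is a
covector of $\chi_0$ by (F4) and (F2). Since $T_i$ has no zeros, it is a covector
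of $\chi$ by (F5).

Take any $a\in E$, and let $x_{i-1}<t_a<x_i$. The covectors $T_{i-1}$ and $T_i$
differ exactly at the zeros of $\row_a(\tau)$, and both agree with $\row_a(\tau)$
elsewhere. So eliminating $a$ between them gives an element of $L_a$. Moreover,
for every $X\in L_a$ the sequence
\[
T_0,\dots,T_{i-1},X,T_i,\dots,T_m
\]
is a ladder. Let $\psi$ be given by Lemma~\ref{lemLadder}, so that
$\row_a(\psi)=X$. If $\tau(k,l)=+$, then $t_l<x_h<t_k$ for some $h$, so
$T_h(k)=-$ and $T_h(l)=+$, and therefore $\psi(k,l)=+$. By skew-symmetry,
$\psi\geq\tau$. Thus $I_a=L_a\neq\emptyset$.
\end{proof}

\section{Voting}\label{secVote}

Here we prove Lemma~\ref{lemRow}. For a covector $X$ with $X(a)=0$, let
\[
F_X=\{\psi\in\Ext(\chi):\row_a(\psi)=X\},
\]
which is nonempty by Corollary~\ref{corLevi}. We regard its members as real
matrices.

\begin{lemma}[Vote]\label{lemVote}
If $\varphi=\sum_{\psi\in F_X}\lambda_\psi\,\psi$ with all weights
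$\lambda_\psi>0$, then $\sign(\varphi)\in F_X$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemRow}]
The matrices $\varphi$ of Lemma~\ref{lemVote} form a convex set $C$ with
$\sign(C)\subseteq F_X$. If the weight of $\psi$ exceeds the sum of all other
weights, then $\sign(\varphi)\geq\psi$. So by Lemma~\ref{lemConvex}, the poset
$(F_X)_{\geq\rho}$ is empty or contractible for every sign matrix $\rho$.

We check the hypotheses of Lemma~\ref{lemFiber} for the map from
$\Ext(\chi)_{\geq\tau}$ onto its image. Let $X$ be in the image. Its fiber
$(F_X)_{\geq\tau}$ contains some $\psi_1$, and so is contractible. Now let
$\psi_0\in\Ext(\chi)_{\geq\tau}$ with $\row_a(\psi_0)\leq X$. The part of the
fiber above $\psi_0$ is $(F_X)_{\geq\psi_0}$. It contains $\psi_0\circ\psi_1$,
and so is contractible as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemVote}]
The matrix $\sign(\varphi)$ is skew-symmetric and its row $a$ is $X$. We have to
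show that its row $k$ is a covector for each $k\in E$.

Suppose that $k$ is parallel to $a$, with sign $\eps$ as in (F3). Since rows are
covectors, each $\psi\in F_X$ satisfies
\[
\psi(k,l)=-\psi(l,k)=-\eps\psi(l,a)=\eps X(l).
\]
So row $k$ of $\sign(\varphi)$ is the covector $\eps X$.

Otherwise, take a plane model $(u_l)$ at $k$, in which $u_a\neq0$. For each
$\psi\in F_X$, row $k$ has the form $l\mapsto\sign\det(u_l,w)$, where
\begin{equation}\label{eqHalf}
\sign\det(u_a,w)=\psi(k,a)=-X(k).
\end{equation}
If $X(k)=0$, then $w$ is a multiple of $u_a$, so row $k$ of each $\psi$ is $0$ or
$\pm\chi(k,a,\cdot)$. The same then holds for row $k$ of $\sign(\varphi)$.

It remains to treat the case $X(k)\neq0$. Fix a solution $w_0$ of
\eqref{eqHalf}. Every solution is a positive multiple of $w_0+xu_a$ for some
$x\in\R$, so row $k$ of each $\psi\in F_X$ is one of the covectors
\[
Y_x(l)=\sign\det(u_l,\,w_0+xu_a),
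\]
say the one with $x=x_\psi$. Let $J=\{l\in E:\det(u_l,u_a)\neq0\}$. For
$l\notin J$, the sign $Y_x(l)$ does not depend on $x$. For $l\in J$, there are
$\eps_l\in\{+,-\}$ and $t_l\in\R$ with $Y_x(l)=\eps_l\sign(x-t_l)$. Hence
\[
\varphi(k,l)=\eps_l\,g(t_l)\quad\text{for }l\in J,
\qquad\text{where}\quad
g(t)=\sum_{\psi\in F_X}\lambda_\psi\sign(x_\psi-t).
\]

We claim that $g(t_l)>g(t_m)$ whenever $l,m\in J$ and $t_l<t_m$. Each term of $g$
is nonincreasing, so it suffices to find one term that drops. Choose $x$ strictly
between $t_l$ and $t_m$ and different from all $t_p$ for $p\in J$. If $Y_x(p)=0$,
then $p\notin J$, so $u_p$ is a multiple of both $u_a$ and $w_0$, and thus
$u_p=0$. This means that $p$ is parallel to $k$, so $X(p)=\pm X(k)\neq0$. Hence
$X$ and $Y_x$ have no common zero, and Corollary~\ref{corLevi} gives
$\psi\in F_X$ with $\row_k(\psi)=\pm Y_x$. The sign is plus, because
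$\psi(k,a)=-X(k)=Y_x(a)\neq0$. The term of this $\psi$ equals $\lambda_\psi$ at
$t_l$ and $-\lambda_\psi$ at $t_m$, which proves the claim.

So $g$ is strictly decreasing on the finite set $\{t_l:l\in J\}$. Consequently,
there is $y\in\R$ with $\sign g(t_l)=\sign(y-t_l)$ for all $l\in J$, and row $k$
of $\sign(\varphi)$ is the covector $Y_y$.
\end{proof}

\section{Ladders}\label{secLadder}

Only Lemma~\ref{lemLadder} is left. Its proof uses nothing but the covector
axioms (F1).

\begin{proof}[Proof of Lemma~\ref{lemLadder}]
We first insert covectors into the ladder until every element of $E$ is a zero of
some member. Suppose that $k$ is a zero of no member. Then there are consecutive
members $Y,Y'$ with $Y(k)=-$ and $Y'(k)=+$. The first member $Z_1$ is all minus
and the last member $Z_m$ is all plus. So the covectors $V=Y\circ Z_m$ and
$V'=Y'\circ Z_1$ take the following values, according to the five possibilities
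at an element $l$.
\[
\begin{array}{c|ccccc}
(Y(l),Y'(l)) & (-,-) & (-,0) & (-,+) & (0,+) & (+,+)\\ \hline
(V(l),V'(l)) & (-,-) & (-,-) & (-,+) & (+,+) & (+,+)
\end{array}
\]
Let $Z$ arise by eliminating $k$ between $V$ and $V'$. Then $Z(l)=-$ in the first
two cases, and $Z(l)=+$ in the last two. In the middle case, no member of the
ladder vanishes at $l$, so any value of $Z(l)$ is allowed. Thus inserting $Z$
between $Y$ and $Y'$ gives a ladder in which $k$ is a zero of some member.

The conclusion of the lemma for the longer ladder implies the conclusion for the
original one. So we may assume that each $l\in E$ has an index $h(l)$ with
$Z_{h(l)}(l)=0$, which means that $Z_i(l)=\sign(i-h(l))$ for all $i$. Let
\[
\psi(k,l)=\sign(h(k)-h(l)).
\]
This matrix is skew-symmetric and its row $k$ is $Z_{h(k)}$, so
$\psi\in\Ext(\chi)$ and the first condition holds. If $Z_i(k)=-$ and $Z_i(l)=+$,
then $h(l)<i<h(k)$, so $\psi(k,l)=+$, which is the second condition.
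\end{proof}

\begin{remark}
The argument of Section~\ref{secOrthant} works in every rank, and reduces the
MacPhersonian conjecture to the contractibility of orthants. The later sections
depend on rank 3, where contracting one element leaves a configuration in the
plane. In higher rank, posets of extensions can be disconnected \cite{MRG}, even
for realizable oriented matroids \cite{Liu}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abawonse}
O.~S. Abawonse.
Triangulations of Grassmannians and flag manifolds.
\emph{Geom. Dedicata} 217, 2023. arXiv:2205.09553.

\bibitem{Anderson}
L. Anderson.
Matroid bundles.
In \emph{New Perspectives in Algebraic Combinatorics}, MSRI Publications 38.
Cambridge University Press, 1999.

\bibitem{AD}
L. Anderson and J.~F. Davis.
Hyperfield Grassmannians.
\emph{Adv. Math.} 341:336--366, 2019.

\bibitem{Babson}
E.~K. Babson.
\emph{A combinatorial flag space}.
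PhD thesis, MIT, 1993.

\bibitem{BKS}
L.~J. Billera, M.~M. Kapranov, and B. Sturmfels.
Cellular strings on polytopes.
\emph{Proc. Amer. Math. Soc.} 122:549--555, 1994.

\bibitem{Biss}
D.~K. Biss.
The homotopy type of the matroid Grassmannian.
\emph{Ann. of Math.} 158:929--952, 2003.

\bibitem{BissErratum}
D.~K. Biss.
Erratum to ``The homotopy type of the matroid Grassmannian''.
\emph{Ann. of Math.} 170:493, 2009.

\bibitem{Bjorner}
A. Bj\"orner.
Essential chains and homotopy type of posets.
\emph{Proc. Amer. Math. Soc.} 116:1179--1181, 1992.

\bibitem{OM}
A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and G.~M. Ziegler.
\emph{Oriented Matroids}, second edition.
Cambridge University Press, 1999.

\bibitem{BMS}
J. Bokowski, S. Mock, and I. Streinu.
On the Folkman--Lawrence topological representation theorem for oriented matroids
of rank 3.
\emph{European J. Combin.} 22:601--615, 2001.

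\bibitem{DobbinsPs}
M.~G. Dobbins.
Grassmannians and pseudosphere arrangements.
\emph{J. \'Ec. polytech. Math.} 8:1225--1274, 2021.

\bibitem{Dobbins}
M.~G. Dobbins.
Homotopy equivalence of Grassmannians and MacPhersonians in rank~3.
arXiv:2504.01180, 2025.

\bibitem{GM}
I.~M. Gelfand and R.~D. MacPherson.
A combinatorial formula for the Pontrjagin classes.
\emph{Bull. Amer. Math. Soc.} 26:304--309, 1992.

\bibitem{Levi}
F. Levi.
Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade.
\emph{Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss. Leipzig} 78:256--267, 1926.

\bibitem{Liu}
G. Liu.
A counterexample to the extension space conjecture for realizable oriented
matroids.
\emph{J. Lond. Math. Soc.} 101:175--193, 2020.

\bibitem{McCord}
M.~C. McCord.
Singular homology groups and homotopy groups of finite topological spaces.
\emph{Duke Math. J.} 33:465--474, 1966.

\bibitem{Mnev}
N.~E. Mn\"ev.
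The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346,
pages 527--543. Springer, 1988.

\bibitem{MnevNote}
N.~E. Mn\"ev.
On D.~K. Biss' papers ``The homotopy type of the matroid Grassmannian'' and
``Oriented matroids, complex manifolds, and a combinatorial model for BU''.
arXiv:0709.1291, 2007.

\bibitem{MRG}
N.~E. Mn\"ev and J. Richter-Gebert.
Two constructions of oriented matroids with disconnected extension space.
\emph{Discrete Comput. Geom.} 10:271--285, 1993.

\bibitem{MZ}
N.~E. Mn\"ev and G.~M. Ziegler.
Combinatorial models for the finite-dimensional Grassmannians.
\emph{Discrete Comput. Geom.} 10:241--250, 1993.

\bibitem{Quillen}
D. Quillen.
Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\emph{Adv. Math.} 28:101--128, 1978.

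\bibitem{SZ}
B. Sturmfels and G.~M. Ziegler.
Extension spaces of oriented matroids.
\emph{Discrete Comput. Geom.} 10:23--45, 1993.

\end{thebibliography}

\end{document}
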